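# Absence of Fock-space localization in natural orbitals and in all other orbital bases

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that the eigenstates of the standard model of many-body localization are not localized in the Fock basis of their natural orbitals, nor in the Fock basis of any other orbitals. For any nonzero interaction and any disorder strength, every eigenstate away from one exceptional energy density has an extensive participation entropy in every such basis, and exponentially many Slater determinants are needed to capture any fixed fraction of its weight. At strong disorder $W$, the participation entropy and the fermionic antiflatness of almost all eigenstates of a chain of length $L$ are at least of order $L/W^2$. For the antiflatness, this is the scaling seen numerically. We assume nothing about localization, thermalization or level statistics.**

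## 1 Introduction

Many-body localization (MBL) is often pictured as the confinement of an eigenstate to a small part of Fock space. How well this picture works depends on the orbitals from which the Fock basis is built. Following work on the one-particle density matrix [1], Buijsman, Gritsev and Cheianov [2] proposed using the natural orbitals of the eigenstate itself. For chains of up to 16 sites, they found a sharp crossover to a regime in which eigenstates are strongly localized in this basis, much more so than in the computational basis. They left open what happens in the thermodynamic limit, and whether other orbitals do better.

Later progress has been mostly numerical or perturbative. Eigenstates appear multifractal in the computational and Anderson bases [3], while the fractal dimension is strongly suppressed in natural orbitals [4]. Roy and Logan [5] exclude localization in the computational basis by an argument for free fermions, where a change of orbitals removes the spreading altogether. Vanhala and Ojanen [6] minimized a participation entropy over all orbitals and found extensive values in small chains. Natural orbitals and their occupations are now also used to quantify fermionic non-Gaussianity [7–9]. Closest to our results, Falcão, Zakrzewski and Sierant [10] found numerically that the fermionic antiflatness of eigenstates scales as $L/W^2$, and attributed this to rare resonances. We know of no proof that either the antiflatness or the orbital-optimized entropy of excited eigenstates is extensive. The available proofs of MBL throughout the spectrum for chains of this type assume limited level attraction [11–13].

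In this work, we prove both volume laws unconditionally. The bounds hold for individual eigenstates and for all orbitals at once, including orbitals that are spatially extended and tailored to the eigenstate. We also obtain the $W^{-2}$ law of Ref. [10] as a lower bound in the thermodynamic limit.

The strategy of deducing delocalization from short-time amplitudes is borrowed from quantum chaos [14, 15]. We also use exponential weights in the manner of Combes and Thomas [16], and a semigroup argument familiar from fermionic transport inequalities [17]. Related concentration bounds for qubit circuits are given in Ref. [18]. The main new ingredients are an amplitude bound that is uniform in the orbitals and the disorder (Lemma 2), and a local obstruction to a Slater determinant being an eigenstate (Lemma 6).

## 2 The model

We study spinless fermions on a ring of $L$ sites, with $H=H_{\rm kin}+H_{\rm dis}+V$ and

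$$
H_{\rm kin}=\frac12\sum_j\big(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j\big),\quad
H_{\rm dis}=\sum_jh_j\big(n_j-\tfrac12\big),\quad
V=\Delta\sum_j\big(n_j-\tfrac12\big)\big(n_{j+1}-\tfrac12\big). \tag{1}
$$

Here $n_j=c_j^\dagger c_j$, $\Delta\ne0$, and the $h_j$ are independent and uniform on $[-W,W]$. An eigenstate $\Psi$ is always normalized and has a definite particle number. Its energy is denoted by $E$.

## 3 Fock spaces of arbitrary orbitals

Any orthonormal set of $L$ orbitals defines a basis of Slater determinants $\Phi_a$, which we call an *orbital basis*. With $p_a=|\langle\Phi_a|\Psi\rangle|^2$, the participation entropy and the participation ratio are

$$
S=-\sum_ap_a\ln p_a,\qquad \mathrm{PR}=\Big(\sum_ap_a^2\Big)^{-1}.
$$

Let $w(M)$ be the largest total weight carried by at most $M$ basis states. The natural orbitals diagonalize $\rho_{ij}=\langle c_i^\dagger c_j\rangle$. In terms of their occupations $\nu_\alpha$ we set

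$$
F=\sum_\alpha\nu_\alpha(1-\nu_\alpha).
$$

The fermionic antiflatness [7] equals $4F$.

**Theorem 1 (arbitrary disorder).** *Fix $\Delta\ne0$, $W\ge0$ and $\epsilon>0$. There are $c,C>0$ such that, for large $L$ and with probability at least $1-e^{-cL}$, every eigenstate with $|E/L-\Delta/4|\ge\epsilon$ satisfies, in every orbital basis,*

$$
w(M)\le C\sqrt{\frac{\ln 2M}{L}}\quad\text{for all }M\ge1,\qquad S\ge cL,\qquad \mathrm{PR}\ge cL,\qquad F\ge cL. \tag{2}
$$

*For $\Delta>0$, such bounds hold in particular for the half-filled eigenstate closest in energy to $(E_{\min}+E_{\max})/2$, which is the state studied in Ref. [2].*

The energy density $\Delta/4$ has to be excluded, since the empty chain is a Slater determinant and an eigenstate. The theorem includes the clean integrable chain, $W=0$.

**Theorem 2 (strong disorder).** *Fix $\Delta\ne0$ and $0<\eta\le1/2$. There are $c,W_0>0$, depending only on $\Delta$ and $\eta$, with the following property. Let $W\ge W_0$ and let $L$ be even and large enough, depending on $W$. With probability at least $1-e^{-cL/W^2}$, all but a fraction $e^{-cL/W^2}$ of the half-filled eigenstates satisfy, in every orbital basis,*

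$$
w\big(e^{cL/W^2}\big)\le\eta,\qquad S\ge\frac{cL}{W^2},\qquad F\ge\frac{cL}{W^2}. \tag{3}
$$

It suffices to prove the bounds on $w$ and $F$. Indeed, the $m$-th largest probability is at most $w(m)/m$. Hence $w(M)\le1/2$ implies $S\ge\frac12\ln M$, and the first bound in (2) implies $\sum_ap_a^2\le(C^2/L)\sum_m m^{-2}\ln2m$.

## 4 Probing Slater determinants

In this Section, we derive bounds on (a) overlaps, (b) short-time amplitudes, (c) time averages, (d) local energy fluctuations and (e) pair excitations. The fields $|h_j|\le W$ are arbitrary. Constants $c,C>0$ may change from line to line, and here depend only on $\Delta$ and a block length $\ell$.

We list the $2L$ fermion operators as $\gamma_x$, with $\gamma_j=c_j$ and $\gamma_{\bar x}=\gamma_x^\dagger$. The standard basis of $\mathbb C^{2L}$ is denoted by $e_x$. For $f\in\mathbb C^{2L}$ put $\gamma(f)=\sum_x f_x^*\gamma_x$, so that $\{\gamma(f),\gamma(g)^\dagger\}=\langle f,g\rangle$ and $\|\gamma(f)\|\le\|f\|$.

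For a Slater determinant $\Phi$, let $Q$ be the orthogonal projector onto $\{f:\gamma(f)\Phi=0\}$. With the antiunitary map $(\Gamma f)_x=f_{\bar x}^*$, one has

$$
\Gamma Q\Gamma=1-Q,\qquad \langle\Phi|\gamma(g)^\dagger\gamma(f)|\Phi\rangle=\langle f,(1-Q)g\rangle. \tag{4}
$$

Determinants from the same orbital basis have commuting projectors. For an orthonormal basis $f_\alpha$ of the range of $Q$, put $\xi_\alpha=\gamma(f_\alpha)$. The operator

$$
\mathcal N=\sum_\alpha\xi_\alpha^\dagger\xi_\alpha=\sum_x\gamma(Qe_x)^\dagger\gamma(Qe_x)
$$

counts particles and holes relative to $\Phi$, and its kernel is spanned by $\Phi$. If $\Phi$ fills the natural orbitals of $\Psi$ with $\nu_\alpha>1/2$, then

$$
\langle\mathcal N\rangle_\Psi=\sum_\alpha\min(\nu_\alpha,1-\nu_\alpha)\le2F. \tag{5}
$$

We will therefore bound $F$ by bounding $\langle\mathcal N\rangle_\Psi$ from below for every $\Phi$. Expectation values without a subscript refer to $\Phi$.

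**Overlaps.** First, we show that an operator which annihilates a state limits its overlap with $\Phi$. For an operator $X$ of even fermion parity, define the seminorm

$$
\|X\|_\nabla=\sum_{Y=X,\,X^\dagger}\ \sup_{\|\chi\|=1}\Big(\sum_x\|[\gamma_x,Y]\chi\|^2\Big)^{1/2}\le2\Big(\sum_x\|[\gamma_x,X]\|^2\Big)^{1/2}.
$$

It is unchanged if the $\gamma_x$ are replaced by unitary linear combinations.

**Lemma 1.** *(a) For every even $X$ and every unit vector $\chi$,*

$$
|\langle X\rangle_\chi-\langle X\rangle|\le\|X\|_\nabla\,\langle\mathcal N\rangle_\chi^{1/2}.
$$

*(b) Let $X=\sum_mX_m$, where $X_m$ is an even polynomial of degree at most $m$ in the $\gamma_x$, and let $G\ge\sum_m(2m+1)e^m\|X_m\|_\nabla$. If $X\psi=0$ and $\|\psi\|=1$, then*

$$
|\langle\Phi|\psi\rangle|\le\exp\big(-|\langle X\rangle|^2/G^2\big).
$$

*Proof.* (a) Evolve $|\chi\rangle\langle\chi|$ for a time $s$ under the Lindblad equation with jump operators $\xi_\alpha$. Then

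$$
\frac{d}{ds}\langle X\rangle_s=\frac12\sum_\alpha\big\langle\xi_\alpha^\dagger[X,\xi_\alpha]+[\xi_\alpha^\dagger,X]\xi_\alpha\big\rangle_s .
$$

Taking $X=\mathcal N$ gives $\langle\mathcal N\rangle_s=e^{-s}\langle\mathcal N\rangle_\chi$, so the state converges to $\Phi$. For general $X$, the Cauchy–Schwarz inequality bounds the derivative by $\frac12\|X\|_\nabla e^{-s/2}\langle\mathcal N\rangle_\chi^{1/2}$. Integrating over $s$ proves (a).

(b) The operator $X_m$ splits into components that change $\mathcal N$ by $-m,\dots,m$. These are the Fourier coefficients of $e^{i\theta\mathcal N}X_me^{-i\theta\mathcal N}$. This conjugation mixes the $\gamma_x$ unitarily, so each component has seminorm at most $\|X_m\|_\nabla$. Consequently $X^\lambda=e^{-\lambda\mathcal N}Xe^{\lambda\mathcal N}$ satisfies $\|X^\lambda\|_\nabla\le G$ for $0\le\lambda\le1$.

The operator $X^\lambda$ annihilates the unit vector $\chi_\lambda\propto e^{-\lambda\mathcal N}\psi$, while $\langle X^\lambda\rangle=\langle X\rangle$. By (a),

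$$
-\frac{d}{d\lambda}\ln\|e^{-\lambda\mathcal N}\psi\|=\langle\mathcal N\rangle_{\chi_\lambda}\ge|\langle X\rangle|^2/G^2 .
$$

Integrate from $0$ to $1$ and use $|\langle\Phi|\psi\rangle|\le\|e^{-\mathcal N}\psi\|$. ∎

**Short-time amplitudes.** Second, we apply Lemma 1 to the dynamics. Extended orbitals are controlled by the following observation. Let $O_i$ be odd operators of norm at most one, and suppose that each support meets at most $r$ of the supports. Odd operators with disjoint supports anticommute, so $A=\sum_iz_iO_i$ obeys

$$
\|A\|^2\le\|\{A,A^\dagger\}\|\le2r\sum_i|z_i|^2 . \tag{6}
$$

Write $O(t)=e^{iHt}Oe^{-iHt}$. In the interaction picture with respect to $H_{\rm dis}$,

$$
\gamma_x(t)=e^{i\theta_xt}\tilde\gamma_x(t),\qquad \tilde\gamma_x(t)=\sum_{k\ge0}\gamma_x^{(k)}(t),\qquad \theta_j=-\theta_{\bar j}=-h_j. \tag{7}
$$

The term $\gamma_x^{(k)}$ is a time-ordered integral of $k$ nested commutators with $H_{\rm kin}+V$, in which the hopping terms carry phases $e^{\pm i(h_j-h_{j+1})s}$. It is odd, has degree at most $2k+1$, and is supported within distance $k$ of the site of $x$.

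Each bond term has norm at most $J=\frac12+\frac{|\Delta|}4$, and at most $2m$ bonds contribute to the $m$-th commutator. Therefore

$$
\|\gamma_x^{(k)}(t)\|\le\frac{t^k}{k!}\prod_{m=1}^k4mJ=(4Jt)^k . \tag{8}
$$

From now on $0\le t\le t_0=e^{-3}/(4J)$.

Fix a family of disjoint intervals $B$ of $\ell$ sites, called *blocks*. For an odd operator $T$, let $v_T(t)\in\mathbb C^{2L}$ have components $\langle T\gamma_x(t)\rangle$. Note that $\|v_T(t)\|\le\|T\|$ and $Qv_T(0)=0$. For a second determinant $\Phi'$ with projector $Q'$, define

$$
d_B=\max_T\|Q'v_T(t)\|,\qquad D(\Phi,\Phi';t)=\sum_Bd_B^2,
$$

where $T$ runs over the odd operators supported in $B$ with $\|T\|\le1$.

**Lemma 2.** *For all determinants $\Phi,\Phi'$ and every eigenstate $\Psi$,*

$$
|\langle\Phi'|e^{-iHt}|\Phi\rangle|\le e^{-cD(\Phi,\Phi';t)},\qquad \langle\mathcal N\rangle_\Psi\ge c\,D(\Phi,\Phi;t).
$$

*Proof.* Choose a maximizer $T_B$ for each block, and set

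$$
f_B=Q'v_{T_B}(t),\qquad X=\sum_BT_B\,\gamma(f_B)(t).
$$

Then $\langle X\rangle=\sum_B\|f_B\|^2=D$ and $Xe^{iHt}\Phi'=0$. Inserting (7) gives $X=\sum_kX^{(k)}$, where

$$
X^{(k)}=\sum_{B,x}z_{Bx}T_B\gamma_x^{(k)},\qquad\sum_{B,x}|z_{Bx}|^2=D .
$$

The degree of $X^{(k)}$ is at most $2\ell+2k+1$, and

$$
[\gamma_y,X^{(k)}]=\sum_B\{\gamma_y,T_B\}\Big(\sum_xz_{Bx}\gamma_x^{(k)}\Big)-\sum_x\Big(\sum_Bz_{Bx}T_B\Big)\{\gamma_y,\gamma_x^{(k)}\}.
$$

Only the block containing $y$ contributes to the first sum, and only $x$ within distance $k$ of $y$ contribute to the second. Bound the parentheses by (6), use (8), and sum the squares over $y$. This gives $\|X^{(k)}\|_\nabla\le C(k+1)e^{-3k}\sqrt D$. Lemma 1(b) thus applies with $G=C\sqrt D$ and yields the first claim.

For $\Phi'=\Phi$ we have $f_B=Qf_B$, so

$$
X=\sum_x\Big(\sum_B(f_B)_x^*\,T_B\Big)\gamma(Qe_x)(t).
$$

Equation (6), the Cauchy–Schwarz inequality and the stationarity of $\Psi$ give $|\langle X\rangle_\Psi|\le(2D\langle\mathcal N\rangle_\Psi)^{1/2}$. Together with Lemma 1(a), this gives $D\le C(D\langle\mathcal N\rangle_\Psi)^{1/2}$, which is the second claim. ∎

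**Time averages.** Third, we convert amplitudes into weights. Let $\mathcal C$ be a set of at most $M$ determinants from one orbital basis, with total weight $w$ in an eigenstate $\Psi$. For $a\in\mathcal C$ put $A_a(t)=\max_{b\in\mathcal C}|\langle\Phi_b|e^{-iHt}|\Phi_a\rangle|$.

**Lemma 3.** *(a) If $A_a(t)\le e^{-Rt^2/\tau^2}$ for all $a$ and all $t\in[0,\tau]$, then $w\le2(1+\sqrt{\ln M})/\sqrt R$.*

*(b) If for each $a$ one has $A_a(t)\le\alpha$ on $[0,\tau]$ outside an exceptional set of measure at most $\beta\tau$, then $w\le\sqrt{2\beta}+M\alpha$.*

*Proof.* Let $\chi$ be the normalized projection of $\Psi$ onto the span of $\mathcal C$. The probability density $k(t)=(2/\tau)(1-t/\tau)$ on $[0,\tau]$ has a nonnegative cosine transform. Expanding $\chi$ in eigenstates therefore gives

$$
w=|\langle\Psi|\chi\rangle|^2\le\int_0^\tau k(t)\,\mathrm{Re}\,\langle\chi|e^{-i(H-E)t}|\chi\rangle\,dt .
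$$

In case (a), the matrix element has modulus at most $\min(1,Me^{-Rt^2/\tau^2})$, and integration gives the claim.

In case (b), its modulus is at most $\|\chi_t\|+M\alpha$, where $\chi_t$ is the part of $\chi$ on the determinants for which $t$ is exceptional. Since $\int k(t)\|\chi_t\|^2dt\le2\beta$, the claim follows from the Cauchy–Schwarz inequality. ∎

**Local energy fluctuations.** Fourth, we relate $d_B$ to the failure of $\Phi$ to be an eigenstate. Put $\zeta=(H-\langle H\rangle)\Phi$ and

$$
\sigma_B=\max_O|\langle\Phi|O|\zeta\rangle|,
$$

where $O$ runs over the even operators supported in $B$ with $\|O\|\le1$. Every such $O$ satisfies

$$
|\langle[H,O]\rangle|\le2\sigma_B . \tag{9}
$$

**Lemma 4.** *Let $\Lambda=1+W$ and $\Lambda t\le1$. If $\Phi$ and $\Phi'$ belong to the same orbital basis, then $d_B\ge c\,t\sigma_B-C\Lambda^2t^2$.*

*Proof.* Let $T$ be odd and supported in $B$, with $\|T\|\le1$, and let the site of $x$ lie in $B$. Applying (6) to the operators $[H,\gamma_y]$ and $[H,[H,\gamma_y]]$ gives $\|\dot v_T\|\le C\Lambda$ and $\|\ddot v_T\|\le C\Lambda^2$. By (4),

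$$
\|(1-Q')Qe_x\|=\|Q'(1-Q)e_{\bar x}\|=\|Q'v_{\gamma_x}(0)\|\le d_B+C\Lambda t. \tag{10}
$$

Since $Q$ and $Q'$ commute and $Qv_T(0)=0$,

$$
\langle Qe_x,v_T(t)\rangle=\langle Qe_x,Q'v_T(t)\rangle+\big\langle(1-Q')Qe_x,\;v_T(t)-v_T(0)\big\rangle . \tag{11}
$$

The right-hand side has modulus at most $C(d_B+\Lambda^2t^2)$. By Taylor expansion, the left-hand side equals $-it\langle\Phi|T\gamma(Qe_x)|\zeta\rangle+O(\Lambda^2t^2)$. Hence

$$
t\,|\langle\Phi|T\gamma(Qe_x)|\zeta\rangle|\le C(d_B+\Lambda^2t^2). \tag{12}
$$

Now write an even monomial in $B$ as $T\gamma_x$. Since $\langle\Phi|\gamma((1-Q)e_x)=0$,

$$
\langle\Phi|T\gamma_x|\zeta\rangle=\langle\Phi|T\gamma(Qe_x)|\zeta\rangle+\langle\Phi|\{T,\gamma((1-Q)e_x)\}|\zeta\rangle .
$$

The anticommutator is a combination of shorter even monomials in $B$ with bounded coefficients. Induction on the degree, starting from $\langle\Phi|\zeta\rangle=0$, extends the bound (12) to all even monomials, and hence to $t\sigma_B$. ∎

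**Pair excitations.** Finally, we show that distant bonds cannot cancel the two-particle–two-hole excitations created by a given bond. Colons denote normal ordering relative to $\Phi$. By Wick's theorem, a normal-ordered product of a fixed number of site operators is a uniformly bounded operator on those same sites. Let $p_{00}$ and $p_{11}$ be the probabilities in $\Phi$ that sites $j,j+1$ are both empty and both occupied. From here on, $\rho$ is the one-particle density matrix of the determinant under consideration.

**Lemma 5.** *Every determinant satisfies*

$$
\Delta^{-1}\,\mathrm{Re}\,\langle{:}n_jn_{j+1}{:}\,V\rangle\ge p_{00}\,p_{11}-\tfrac14\big(|\rho_{j-1,j+1}|^2+|\rho_{j,j+2}|^2\big).
$$

*Proof.* Let $[j]$ denote the index pair $(j,j+1)$. Wick's theorem gives

$$
\Delta^{-1}\langle{:}n_jn_{j+1}{:}\,V\rangle=\sum_k\det\rho_{[j][k]}\,\det(1-\rho)_{[k][j]} .
$$

The term $k=j$ equals $p_{11}p_{00}$. A bond disjoint from $[j]$ contributes $|\det\rho_{[j][k]}|^2\ge0$. The term $k=j+1$ equals $z(z+\rho_{j,j+2})^*$ with $z=\det\rho_{[j][j+1]}$, and its real part is at least $-|\rho_{j,j+2}|^2/4$. The term $k=j-1$ is treated in the same way. ∎

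## 5 Arbitrary disorder

In this Section, we prove Theorem 1. Constants may now also depend on $W$ and $\epsilon$. We divide the ring into $K=\lfloor L/\ell\rfloor$ blocks of even length $\ell\ge80$, leaving fewer than $\ell$ sites over. A configuration of a block is *mixed* if it has at least 40 particles and at least 40 holes. Let $m_B$ be the probability in $\Phi$ that $B$ is mixed, and let the operator $\mathcal A$ count the mixed blocks.

**Mixed blocks.** First, we show that a determinant cannot resemble an eigenstate on a mixed block.

**Lemma 6.** *For every $\kappa>0$ there is $s=s(\kappa,\ell,W,\Delta)>0$ such that $m_B\ge\kappa$ implies $\sigma_B\ge s$, for all determinants, all $L$ and all fields $|h_j|\le W$.*

*Proof.* Suppose not. Then there is a sequence of systems and determinants with $m_B\ge\kappa$ and $\sigma_B\to0$. Along a subsequence, the fields in $B$ converge and the reduced states on $B$ converge to a state $\omega$. This state obeys Wick's theorem, and its density matrix commutes with the particle number in $B$. By (9),

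$$
\omega([H,O])=0 \tag{13}
$$

for every even $O$ supported in the interior of $B$, meaning $B$ without its two end sites.

*Step 1: any four consecutive sites support an empty or a filled orbital.* Label the sites $1,\dots,4$ and put $\Pi=(1-n_1)(1-n_4)$. For a member $\Phi$ of the sequence with $\Pi\Phi\ne0$, the state $\hat\Phi=\Pi\Phi/\|\Pi\Phi\|$ is a determinant, obtained by deleting two components of every occupied orbital. Let $O={:}n_2n_3{:}$ be normal ordered relative to $\hat\Phi$. Then $O\hat\Phi$ has exactly two particle–hole excitations relative to $\hat\Phi$.

Up to a constant, $H_{\rm kin}+H_{\rm dis}$ acts on one orbital at a time. Hence $\Pi(H_{\rm kin}+H_{\rm dis})\Phi$ has at most one such excitation and is orthogonal to $O\hat\Phi$. Since $\Pi$ commutes with $V$ and $O$,

$$
\langle\Phi|\Pi O|\zeta\rangle=\|\Pi\Phi\|^2\langle OV\rangle_{\hat\Phi}.
$$

Sites 1 and 4 are empty in $\hat\Phi$, so the negative terms in Lemma 5 vanish. It follows that

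$$
C\sigma_B\ge|\Delta|\,\mathrm{Prob}_\Phi(0000)\,\mathrm{Prob}_\Phi(0110),
$$

which also holds trivially if $\Pi\Phi=0$. Thus one of these two configurations has probability zero in $\omega$.

On the four sites, $\omega$ is a product state over the eigenmodes of its $4\times4$ one-particle density matrix. If all four eigenvalues were in $(0,1)$, every configuration would have positive probability. So some eigenvalue is $0$ or $1$.

*Step 2: propagation.* Call an operator $A$ *null* if $\omega(A^\dagger A)=0$. Divide the 12 central sites of $B$ into three groups of four. Two groups support orbitals of the same kind. We take these to be empty; otherwise we exchange particles and holes.

This gives null linear combinations $A_-$ and $A_+$ of annihilation operators, supported to the left and to the right of some half-integer $x_0$. Let $a$ be the leftmost site of $A_-$ and $b$ the rightmost site of $A_+$. Normalize the coefficients of $c_a$ and $c_b$ to one.

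Suppose that $A$ is odd and null, and that $A$ and $A'=[A,H]$ are supported in the interior of $B$. By (13) and the Cauchy–Schwarz inequality,

$$
0=\omega([A'^\dagger A,H])=\omega(A'^\dagger A')+\omega([A'^\dagger,H]A)=\omega(A'^\dagger A').
$$

So the $k$-fold commutators $A_\pm^{(k)}$ are null as long as they remain in the interior. Each commutator extends the support by at most one site on either side.

*Step 3: counting particles.* Put $y_j=|j-x_0|$ and $Y=\sum_{j\in B}y_jn_j$. The operator $c_j$ lowers $Y$ by $y_j$. A hop changes $Y$ by at most one, and the other terms of $H$ conserve it. By induction,

$$
A_+^{(k)}=2^{-k}c_{b+k}+(\text{terms that lower $Y$ by less than }y_{b+k}),
$$

and likewise for $A_-^{(k)}$ with $c_{a-k}$. Every site of $B$, except possibly the 12 central ones and the 13 at each end, occurs as $b+k$ or $a-k$ for a commutator that remains in the interior.

Let $\chi\neq0$ be a vector of definite particle number in the range of the density matrix of $\omega$. All null operators annihilate $\chi$. Let $\chi_0$ be its nonzero component with the smallest value $Y_0$ of $Y$. The component of $A_+^{(k)}\chi=0$ with $Y=Y_0-y_{b+k}$ gives $c_{b+k}\chi_0=0$. Similarly, $c_{a-k}\chi_0=0$.

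Thus $\chi_0$, and hence $\chi$, has at most 38 particles. The block is never mixed in $\omega$, which contradicts $m_B\ge\kappa$. ∎

**Inactive determinants.** Second, we treat determinants with few mixed blocks. The mean of $|\sum_{j\in B}h_j|$ is at most $W\sqrt\ell$. By Hoeffding's inequality, with probability at least $1-e^{-2K/\ell}$,

$$
\sum_B\Big|\sum_{j\in B}h_j\Big|\le2WL/\sqrt\ell . \tag{14}
$$

This is the only use of randomness in the proof of Theorem 1.

The part of $H$ inside $B$ conserves the particle number in $B$. On the sectors that are not mixed, it equals $\Delta\ell/4\pm\frac12\sum_{j\in B}h_j$, up to an operator whose norm is bounded independently of $\ell$. On the mixed sectors its norm is $O(\ell)$. Adding the terms outside the blocks and using (14), we find for every state $\chi$

$$
\big|\langle H\rangle_\chi-\Delta L/4\big|\le C_1\big(\ell\langle\mathcal A\rangle_\chi+L/\sqrt\ell+\ell\big), \tag{15}
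$$

with $C_1$ independent of $\ell$.

Call a state *inactive* if its expectation of $\mathcal A$ is below $\kappa K$, and *active* otherwise. Fix $\ell$ large and $\kappa$ small, so that for large $L$ the right-hand side of (15) is at most $\epsilon L/2$ for all inactive states.

Let $\Psi$ be as in Theorem 1 and let $\Phi$ be inactive. The operator $X=H-E$ annihilates $\Psi$ and has degree four. It satisfies $\|X\|_\nabla\le C\sqrt L$ and $|\langle X\rangle|\ge\epsilon L/2$. Lemma 1 gives

$$
|\langle\Phi|\Psi\rangle|^2\le e^{-cL},\qquad\langle\mathcal N\rangle_\Psi\ge cL. \tag{16}
$$

**Active determinants.** Third, let $\Phi$ be active. At least $\kappa K/2$ blocks then have $m_B\ge\kappa/2$. By Lemmas 6 and 4, there is a constant $\tau>0$ such that $d_B\ge ct$ on these blocks, for all $t\le\tau$ and every $\Phi'$ in the same orbital basis. Hence

$$
D(\Phi,\Phi';t)\ge ct^2L\qquad(0\le t\le\tau).
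$$

Taking $\Phi'=\Phi$ and $t=\tau$ in Lemma 2 gives $\langle\mathcal N\rangle_\Psi\ge cL$. With (16) and (5), this proves $F\ge cL$.

Given any $M$ basis states, apply Lemmas 2 and 3(a) to the active ones and (16) to the others. We obtain

$$
w(M)\le C\sqrt{\ln(2M)/L}+Me^{-cL}.
$$

If $\ln M\le cL/2$, the last term can be absorbed into the first. Otherwise the bound in (2) follows from $w\le1$ after enlarging $C$. This proves (2).

**The middle of the spectrum.** Finally, take $\Delta>0$ and half-filling. Let $E_{\rm mid}=(E_{\min}+E_{\max})/2$, and let $\chi$ be an eigenstate of energy $E_{\max}$.

The transformation $c_j\leftrightarrow c_j^\dagger$ preserves half-filling and maps $H$ to $2V-H$. The variational principle then gives $E_{\rm mid}\le\langle V\rangle_\chi$. The trace of $H$ in this sector is negative, so also $E_{\rm mid}\le E_{\max}/2$. Choose $\ell$ and $\kappa$ as above for $\epsilon=\Delta/4$.

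- If $\chi$ is inactive, (15) gives $E_{\max}\le3\Delta L/8$, so $E_{\rm mid}\le3\Delta L/16$.
- If $\chi$ is active, then $E_{\rm mid}\le\langle V\rangle_\chi\le\Delta L/4-\Delta\kappa K/2$, since each mixed block contains a bond with $n_j\ne n_{j+1}$.

In both cases $E_{\rm mid}/L$ stays a fixed distance below $\Delta/4$.

It remains to show that some eigenvalue is near $E_{\rm mid}$. Cutting the ring into pieces of length about $\sqrt L$ changes $H$ by $O(\sqrt L)$ in norm. Any two half-filled product eigenstates of the cut Hamiltonian are connected by half-filled steps that alter at most two pieces. Each step changes the energy by $O(\sqrt L)$. All gaps in the half-filled spectrum of $H$ are therefore $O(\sqrt L)$. The eigenstate closest to $E_{\rm mid}$ thus satisfies the hypothesis of (2) for a suitable $\epsilon$. This completes the proof of Theorem 1. ∎

## 6 Strong disorder

In this Section, we prove Theorem 2. Constants do not depend on $W$. Those that depend on the parameter $\delta$ introduced below carry a subscript.

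**Resonant blocks.** Divide the ring into intervals of four sites, each labelled $1,\dots,4$. Keep as blocks only the intervals with

$$
|h_1-h_2|\le1,\qquad|h_3-h_4|\le1,\qquad|h_2-h_3|\ge W/2 .
$$

Such a block consists of two resonant bonds coupled by the interaction. For large $W$, the intervals qualify independently with probability at least $c/W^2$. By the Chernoff bound, the number of blocks satisfies $K\ge cL/W^2$ with probability at least $1-e^{-cL/W^2}$. We fix such a realization.

Let $\mathcal A$ now count the blocks with $n_1\ne n_2$ and $n_3\ne n_4$, and let $m_B$ be the probability of this event in $\Phi$. For uniformly random configurations, $\mathcal A$ is binomial with mean $K/4$. The half-filled sector has dimension at least $2^L/(L+1)$. In this sector, the projector onto $\mathcal A<K/5$ therefore has normalized trace at most $(L+1)e^{-K/200}$.

By Markov's inequality, all but a fraction $(L+1)e^{-K/400}$ of the states in any orthonormal eigenbasis satisfy

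$$
\mathrm{Prob}_\Psi(\mathcal A<K/5)\le e^{-K/400}. \tag{17}
$$

We prove the bounds on $w$ and $F$ for every eigenstate obeying (17), with $K$ in place of $L/W^2$.

**Inactive determinants.** Call $\Phi$ inactive if $\langle\mathcal A\rangle<K/6$. The operator $\mathcal A$ has degree eight and $\|\mathcal A\|_\nabla\le C\sqrt K$. For each integer $m\ge K/5$, apply Lemma 1(b) to $X=\mathcal A-m$ and the normalized projection of $\Phi$ onto $\mathcal A=m$. This gives $\mathrm{Prob}_\Phi(\mathcal A\ge K/5)\le Ke^{-cK}$. With (17) and Lemma 1(a), we find for large $K$

$$
|\langle\Phi|\Psi\rangle|^2\le e^{-cK},\qquad\langle\mathcal N\rangle_\Psi\ge cK. \tag{18}
$$

**Three classes.** Let $\tau>0$ be a small number, to be fixed in terms of $\Delta$ and $\eta$. Put $u=\tau^{3/2}$ and $\delta=(u/2)^8$. For a given determinant and block, let

$$
r_B=\max(|\rho_{13}|,|\rho_{23}|,|\rho_{24}|),\qquad q_B=p_{00}\,p_{11}\ \text{ on the bond }(2,3).
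$$

The block is of type I if $r_B\ge\delta$, of type II if $r_B<\delta\le q_B$, and of type III otherwise. We sort the active determinants as follows.

- Class I has at least $K/100$ blocks of type I.
- Class II is not in class I and has at least $K/100$ blocks of type II.
- Class III contains the rest.

We treat the classes in turn, with $\Phi$ and $\Phi'$ in the same class and the same orbital basis.

**Class I.** On a block of type I, let $(i,j)$ attain $r_B$. Then $\langle[H,c_i^\dagger c_j]\rangle=(h_i-h_j)\rho_{ij}+O(1)$ and $|h_i-h_j|\ge W/2-1$. For $W\ge W_0(\delta,\Delta)$, equation (9) gives $\sigma_B\ge c\delta\Lambda$.

By Lemma 4, $d_B\ge c\delta\Lambda t$ for $t\le\tau_1=c'\delta/\Lambda$, with $c'$ small. Therefore

$$
D(\Phi,\Phi';t)\ge c_\delta K\,(t/\tau_1)^2\qquad(0\le t\le\tau_1). \tag{19}
$$

**Class II.** Here we need times of order one, so we use the interaction picture. Let $\tilde v_T(t)$ have components $\langle T\tilde\gamma_x(t)\rangle$. Then $\|Q'v_T\|=\|Q''\tilde v_T\|$, where $Q''$ is $Q'$ conjugated by the phases in (7). It still satisfies $\Gamma Q''\Gamma=1-Q''$.

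By (6) and (8), $\|\tilde v_T(t)-\tilde v_T(0)\|\le Ct\|T\|$, and the terms with $k\ge2$ contribute $O(t^2)\|T\|$ in norm. The argument for (10) now gives $\|(1-Q'')Qe_3\|\le d_B+Ct$.

Take $T={:}c_2^\dagger c_2c_3^\dagger{:}$. The vector $T^\dagger\Phi$ has $\mathcal N=3$, so $\langle T\gamma(f)\rangle=0$ for every $f$. Thus $\tilde v_T(0)=0$, and the hopping does not contribute at first order. Moreover, $\langle\Phi|T\gamma(Qe_3)=\langle\Phi|{:}n_2n_3{:}$. It follows that

$$
\langle Qe_3,\tilde v_T(t)\rangle=-it\,\langle{:}n_2n_3{:}\,V\rangle+O(t^2).
$$

Inserting $1=Q''+(1-Q'')$ bounds the left-hand side by $Cd_B+Ct(d_B+Ct)$.

On a block of type II, Lemma 5 gives $|\langle{:}n_2n_3{:}\,V\rangle|\ge|\Delta|\delta/2$. Hence $d_B\ge c\delta t$ for $t\le\tau_2=c'\delta$, with $c'$ small, and

$$
D(\Phi,\Phi';t)\ge c_\delta K\,(t/\tau_2)^2\qquad(0\le t\le\tau_2). \tag{20}
$$

**Class III.** In a block of type III, one of the central sites is almost frozen. We show that resonant hopping allows this only for a small fraction of the time.

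Suppose that $B$ is of type III for $\Phi'$. In that state, one of

$$
p_{11}=\rho_{22}\rho_{33}-|\rho_{23}|^2,\qquad p_{00}=(1-\rho_{22})(1-\rho_{33})-|\rho_{23}|^2
$$

is below $\sqrt\delta$. So for some $x\in\{2,3,\bar2,\bar3\}$,

$$
\|(1-Q')e_x\|=\|\gamma_x\Phi'\|\le2\delta^{1/8}=u .
$$

For this $x$, every odd $T$ in $B$ with $\|T\|\le1$ obeys $|\langle T\tilde\gamma_x(t)\rangle|=|\langle e_x,v_T(t)\rangle|\le d_B+u$. Consequently $d_B\ge u$, unless $t$ lies in one of the four sets

$$
\mathcal T_{B,x}=\big\{t\in[0,\tau]:\ |\langle T\tilde\gamma_x(t)\rangle|\le2u\ \text{ for all such }T\big\}.
$$

These sets depend on $\Phi$ but not on $\Phi'$.

Call $B$ *good* if it is of type III for $\Phi$ and has $m_B\ge1/12$. We claim that for a good block each $\mathcal T_{B,x}$ has measure at most $C\tau^{3/2}$. By reflection and exchange of particles and holes, it suffices to treat $\gamma_x=c_2$.

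If the set is nonempty, the choice $T=c_2^\dagger$ shows that $\rho_{22}\le2u+C\tau\le C\tau$ in $\Phi$. For small $\tau$ we then have $\rho_{11}\ge m_B-\rho_{22}\ge1/24$. For $T=c_1^\dagger$, the expansion (7) gives

$$
\langle c_1^\dagger\tilde c_2(t)\rangle=\rho_{12}-\frac i2\int_0^t\!\big(e^{i(h_2-h_1)s}\rho_{11}+e^{i(h_2-h_3)s}\rho_{13}\big)ds-it\Delta\langle c_1^\dagger(n_1+n_3-1)c_2\rangle+O(t^2).
$$

Here $|h_2-h_1|\le1$ and $|\rho_{13}|<\delta$, and the last expectation value has modulus at most $\sqrt{\rho_{22}}$. Thus

$$
\langle c_1^\dagger\tilde c_2(t)\rangle=\rho_{12}-\tfrac i2\rho_{11}t+O(\tau^{3/2}).
$$

Its modulus can be at most $2u$ only within an interval of length $C\tau^{3/2}$, which proves the claim.

Call $t$ exceptional for $\Phi$ if it lies in $\bigcup_x\mathcal T_{B,x}$ for more than $K/50$ good blocks. By Markov's inequality, the exceptional times have measure at most $C\tau^{3/2}$.

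Since $\Phi$ is active, at least $K/12$ blocks have $m_B\ge1/12$. Each of $\Phi$ and $\Phi'$ has fewer than $K/50$ blocks that are not of type III. At every time in $[0,\tau]$ that is not exceptional, we therefore have

$$
D(\Phi,\Phi';t)\ge\Big(\frac1{12}-\frac3{50}\Big)Ku^2\ge\frac{Ku^2}{50}. \tag{21}
$$

**Combining the classes.** Split any $M$ basis states into the inactive ones and the three classes. Use (18) for the inactive ones. Use Lemma 2 with Lemma 3(a) for (19) and (20), and with Lemma 3(b) for (21), where $\beta=C\sqrt\tau$. The result is

$$
w(M)\le C\tau^{1/4}+C_\delta\sqrt{\ln(2M)/K}+2Me^{-c_\delta K}.
$$

Fix $\tau$ so that the first term is at most $\eta/2$. This also fixes $\delta$ and $W_0$. For large $K$ and a small enough $c=c(\Delta,\eta)$, we obtain $w(e^{cK})\le\eta$.

For every active $\Phi$, one of (19)–(21) provides a time with $D(\Phi,\Phi;t)\ge c_\delta K$. Lemma 2 and (18) then give $\langle\mathcal N\rangle_\Psi\ge c_\delta K$ for every determinant, so $F\ge c_\delta K/2$ by (5). Since $K\ge cL/W^2$, this proves Theorem 2. ∎

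## 7 Discussion and conclusions

We have shown that, away from one energy density, no choice of orbitals localizes the eigenstates of Hamiltonian (1) in Fock space. By (2), an expansion that retains a weight $f$ needs at least $\frac12\exp(f^2L/C^2)$ determinants, however the orbitals are optimized. The fractal dimension $D_1=S/\ln\binom{L}{L/2}$ of the eigenstates studied in Ref. [2] stays positive at every disorder strength. Whatever becomes of the crossover observed there as $L\to\infty$, it is not a transition to $D_1=0$ or to a bounded participation ratio.

This is consistent with the strong localization seen in small systems. The expected number of the resonant blocks of Section 6 is at most $L/(4W^2)$, which for $L=16$ is below one as soon as $W>2$. In longer chains these blocks force an extensive entropy, whether the rest of the chain is localized or thermal.

Our results have three limitations. The bounds are exponential for $e^S$ and for the number of determinants, but only linear in $L$ for the participation ratio, so positivity of $D_2$ remains open. The constants in Theorem 1 come from a compactness argument and are not explicit. Finally, we prove no matching upper bound in Theorem 2, and the evidence that the exponent 2 is optimal for $F$ is the numerical and perturbative analysis of Ref. [10].
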